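\documentclass[aip,jcp,amsmath,amssymb,reprint]{revtex4-2}
\usepackage{amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\om}{\boldsymbol{\omega}}
\newcommand{\vf}{v_{\mathrm{f}}^i}
\newcommand{\sfi}{s_{\mathrm{f}}^i}

\begin{document}

\title{Free volumes of all particles in polydisperse hard disk and hard sphere systems in nearly linear time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The free volume of a hard particle connects its local environment to the pressure. Methods that trace its boundary fail at low density, and tessellation methods can take quadratic time when every particle has its own radius. We present a method that obtains the free volumes and free surfaces of all $N$ particles in one sweep over the probe radius. For disks, it applies to every periodic configuration and guarantees a relative error $\varepsilon$ in $O(N\log(\alpha/\varepsilon)[\log N+\log^2(1/\varepsilon)])$ operations, where $\alpha$ is the size ratio. For spheres with any fixed size ratio and packing fraction, it guarantees an absolute error $\varepsilon$ in $O(N\log^3(N/\varepsilon))$ operations. We also prove that the tolerance is essential: exact evaluation for disks requires at least $N(N-2)/2$ calls to elementary functions in the worst case. All results are analytical.
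\end{abstract}

\maketitle

\section{Introduction}

In a system of hard particles, the free volume of a tagged particle is the region that its center can reach while all other particles are frozen. The ratio of its surface to its volume determines the pressure,\cite{hoover72,speedy80,corti99} and its distribution carries a signature of jamming.\cite{maiti14} Since it can be read from one snapshot, it is useful for nonequilibrium and inhomogeneous states and for colloid experiments. Such systems may contain both dense and dilute regions, and their radii are often continuously distributed.

Two families of exact estimators are available. The first follows the boundary of the free volume from one exclusion circle to the next.\cite{hoover79} Mugita \emph{et al.}\cite{mugita24} developed this approach for polydisperse disks under the name NELF-A. They reported that it breaks down below a packing fraction $\nu\approx0.45$ in their bidisperse system, and they left three dimensions for future work. The second family, due to Sastry \emph{et al.},\cite{sastry97,sastry98} uses the radical plane tessellation. It has been applied to mixtures of spheres,\cite{maiti13} and Schindler and Maggs\cite{schindler15} have evaluated cavity averages for continuously polydisperse disks. Recently, Pergamenshchik \emph{et al.}\cite{perg26} expressed the total area accessible to a disk through intersections of up to five exclusion circles. Their formula concerns equal disks and does not separate connected components.

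To our knowledge, no previous method finds all $N$ free volumes of a general polydisperse configuration in subquadratic time. At low density, a free volume is bounded by a number of arcs of order $N$, and all these arcs move when the tagged radius changes.

Our purpose is to remove both the density limit and the quadratic cost. We propose a probe-radius sweep (PRS), which needs $O(N\log N)$ operations for disks at fixed size ratio and precision. Its cost grows only polynomially with the number of digits requested. We extend it to spheres, and we prove that no closed-form evaluation for disks can be subquadratic.

Several ingredients are borrowed. The reduction of the motion of a disk to a Voronoi graph is due to \'O'D\'unlaing and Yap.\cite{yap85} The additively weighted tessellation is known to encode the connectivity of voids for all probe radii,\cite{medvedev06,manak16} and local repair of a tessellation is also known.\cite{sastry98,karavelas02} Polynomial coefficients have been accumulated over merging level sets in the visualization of piecewise linear fields,\cite{bajaj97,carr04} and expansions on graded intervals are familiar from multipole methods.\cite{greengard87} Our contribution is to decompose the free volumes into terms that admit short polynomial representations with uniform error bounds, and to derive the resulting upper and lower bounds on the cost.

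Section~\ref{sec:2} reviews the conventional schemes and constructs PRS. Section~\ref{sec:3} establishes its precision and cost, proves the lower bound, and treats the pressure. Section~\ref{sec:4} discusses the remaining limitations.

\section{Numerical schemes for free volume analysis}
\label{sec:2}

\subsection{Clearance, cavity, and free volume}

Consider $N\ge2$ particles with centers $\x_j$ and radii $\sigma_j$ in a periodic rectangular box. They may touch but do not overlap. The size ratio is $\alpha=\sigma_{\max}/\sigma_{\min}$. A \emph{site} is a particle or one of its periodic images. The \emph{clearance} is
\begin{equation}
h(\x)=\min_{\text{sites }j}\bigl(|\x-\x_j|-\sigma_j\bigr),
\end{equation}
and a site attaining the minimum is called nearest to $\x$. We write $h_i$ for the same minimum with all images of particle $i$ omitted.

The center of a probe of radius $r$ can occupy $W(r)=\{h\ge r\}$. The connected components of $W(r)$ in the periodic box are the \emph{cavities} at radius $r$. The free volume $F_i$ is the component of $\{h_i\ge\sigma_i\}$ containing $\x_i$. We denote its volume by $\vf$ and the surface measure of $F_i\cap\{h_i=\sigma_i\}$ by $\sfi$. For disks, these are an area and a length.

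Costs are counted in exact real arithmetic, as is customary in computational geometry. An arithmetic step, a comparison, or a call to an elementary function is one operation.

\subsection{Conventional schemes}

\subsubsection{Boundary tracing}

NELF-A starts at an intersection of two exclusion circles near $\x_i$ and follows successive arcs until the curve closes. The area is found by subtracting triangles and sectors from a polygon.

\paragraph*{Difficulty}
Only one closed curve is followed. In a dilute region, $F_i$ surrounds islands of exclusion circles and may wrap around the box, so its boundary consists of many curves.

\subsubsection{Tessellation methods}

The radical plane tessellation of the exclusion spheres identifies cavities of any topology and divides them into pieces of known volume.\cite{sastry97}

\paragraph*{Difficulty}
For unequal particles, the radical planes depend on the probe radius. The additively weighted tessellation avoids this dependence, but the volume of each piece must still be evaluated at each radius. With $N$ different radii and a percolating cavity, the number of evaluations is of order $N^2$.

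\subsection{Free volume of disks by PRS}

\subsubsection{Decomposition into kites}

The \emph{cell} of a site consists of the points to which it is nearest. For $n$ sites in the plane, this additively weighted tessellation has $O(n)$ edges and vertices and can be constructed in $O(n\log n)$ operations.\cite{fortune87} Each periodic cell lies in a copy of the box centered at its site. Hence $3\times3$ copies of the configuration suffice to obtain the periodic tessellation.

If $\y$ belongs to cell $j$, then $j$ is the only nearest site at every other point of the segment from $\x_j$ to $\y$. This follows from the triangle inequality, since a tie with $k$ would force $|\x_j-\x_k|=|\sigma_j-\sigma_k|$, which is an overlap. Thus each ray from $\x_j$ meets the boundary of the cell once, and $h$ increases along the ray up to that point.

The edge between sites $j$ and $k$ lies on a line or a branch of a hyperbola. Put
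\begin{equation}
D=|\x_j-\x_k|,\qquad g=\tfrac12(D-\sigma_j-\sigma_k)\ge0 .
\end{equation}
Along this curve, the distance to the two disks has its minimum $g$ on the segment $\x_j\x_k$ and increases strictly on either side. We cut the edge at that point if it contains it. From now on, an \emph{edge} is one of the resulting arcs and a \emph{node} is an endpoint. Along an edge $e$, the clearance rises from $a_e\ge g$ to $b_e$, which is attained at its \emph{top node}. Further cuts do not affect the arguments below.

The \emph{kite} $K_e$ is the union of the segments joining $\x_j$ and $\x_k$ to the points of $e$. The kites tile the box. Let $v_e(r)$ be the area of $K_e\cap W(r)$, and let $s_e(r)$ be the length of $K_e\cap\{h=r\}$. Both vanish for $r>b_e$.

Consider the triangle with sides $D$, $\sigma_j+r$, and $\sigma_k+r$. Write $u=r-g$ and $A_l=\sigma_l+g$ for $l=j,k$, so that $A_j+A_k=D$. The Heron and half-angle formulas give its area and its angle at $\x_j$:
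\begin{align}
\Delta(r)&=\sqrt{A_jA_k\,u(u+D)},\label{eq:heron}\\
\phi_j(r)&=2\arctan\sqrt{\frac{A_k u}{A_j(u+D)}} .
\end{align}
Differentiation yields
\begin{equation}
\phi_j'(r)=\frac{\sqrt{A_jA_k}}{(u+A_j)\sqrt{u(u+D)}}>0,
\label{eq:dphi}
\end{equation}
and likewise for $k$. The triangles are therefore nested, and $K_e$ is the difference of those at $b_e$ and $a_e$. For $0<r\le b_e$, set $\bar r=\max(r,a_e)$ and $\theta_l(r)=\phi_l(b_e)-\phi_l(\bar r)$. Removing two circular sectors gives
\begin{align}
s_e(r)&=\sum_{l=j,k}(\sigma_l+r)\,\theta_l(r),\label{eq:se}\\
v_e(r)&=\Delta(b_e)-\Delta(\bar r)-\frac12\sum_{l=j,k}(\sigma_l+r)^2\theta_l(r).\label{eq:ve}
\end{align}
Polar coordinates about the two sites also show that $v_e(r)=\int_r^{b_e}s_e(t)\,dt$.

\subsubsection{Detecting cavities}

Let $G(r)$ be the graph of nodes with $h\ge r$ and edges with $a_e\ge r$. The following is the retraction principle of Ref.~\onlinecite{yap85} in the form that we need.

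\begin{lemma}\label{lem:graph}
For $r>0$, the cavities correspond one to one to the components of $G(r)$. If $b_e\ge r$, then $K_e\cap W(r)$ lies in the cavity containing the top node of $e$.
\end{lemma}

\begin{proof}
A point of $K_e\cap W(r)$ can move radially out to $e$ and then along $e$ to the top node without decreasing $h$. This proves the second assertion. Edges of $G(r)$ lie in $W(r)$, so each component of $G(r)$ lies in one cavity.

Conversely, suppose that $K_e\cap W(r)$ and $K_f\cap W(r)$ share a point, with $e\ne f$. Moving it radially out to the cell boundary gives a point of $e\cap f$, which is a node with $h\ge r$. Either this node is the top of $e$, or $a_e\ge r$ and $e$ belongs to $G(r)$. The same holds for $f$. The two top nodes are thus connected in $G(r)$. Different components of $G(r)$ therefore give disjoint closed subsets of $W(r)$, and these finitely many subsets cover $W(r)$.
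\end{proof}

The area $V_C(r)$ and perimeter $S_C(r)$ of a cavity $C$ are consequently the sums of $v_e(r)$ and $s_e(r)$ over the edges whose top nodes lie in $C$.

\subsubsection{Polynomial representation of a kite}

A sum of many polynomials can be evaluated as quickly as one, once the coefficients have been added. We therefore replace Eqs.~(\ref{eq:se}) and (\ref{eq:ve}) by piecewise polynomials. Approximating the positive function~(\ref{eq:dphi}) and then integrating preserves relative precision, however small the cavity is.

For $0<\varepsilon\le1/2$, let $p$ be the least positive integer with $(p+3)2^{-p}\le\varepsilon/2$, and let
\begin{equation}
L=\left\lceil\log_2\frac{16(1+\alpha)^3}{\varepsilon^2}\right\rceil .
\end{equation}

\begin{lemma}\label{lem:poly}
On $[\sigma_{\min},\sigma_{\max}]$, there are piecewise polynomials $\tilde s_e$ and $\tilde v_e$, with at most $L+2$ pieces and degree at most $p+3$, such that
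\begin{equation}
(1-\varepsilon)s_e\le\tilde s_e\le s_e,\qquad
(1-\varepsilon)v_e\le\tilde v_e\le v_e .
\end{equation}
Each piece is computed in $O(p^2)$ operations.
\end{lemma}

\begin{proof}
Only $r\le c=\min(b_e,\sigma_{\max})$ needs attention. If $a_e\ge c$, the angles $\theta_l$ are constant and no approximation is required. Otherwise, put $U=c-g$, so that $0<U\le\sigma_{\max}$, and write
\begin{equation}
\theta_j(r)=\phi_j(b_e)-\phi_j(c)+\int_{\bar r-g}^{U}\phi_j'(g+u)\,du .
\label{eq:theta}
\end{equation}
Let $U_m=2^{-m}U$. On $[U_{m+1},U_m]$, with $0\le m<L$, substitute $u=U_m(1-z)$, where $0\le z\le1/2$. Equation~(\ref{eq:dphi}) gives
\begin{equation}
\frac{\phi_j'(g+u)}{\phi_j'(g+U_m)}
=\frac{1}{(1-z)^{1/2}(1-\lambda_1z)(1-\lambda_2z)^{1/2}},
\end{equation}
with $\lambda_1=U_m/(U_m+A_j)$ and $\lambda_2=U_m/(U_m+D)$ in $(0,1)$. The Taylor coefficients are nonnegative and bounded by those of $(1-z)^{-2}$. Truncation at degree $p$ lowers the ratio, which is at least $1$, by at most
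\begin{equation}
\sum_{n>p}(n+1)2^{-n}=(p+3)2^{-p}\le\varepsilon/2 .
\end{equation}
Using these truncations in Eq.~(\ref{eq:theta}) thus loses at most $\varepsilon\theta_j/2$.

For $u<U_L$, we replace the integrand by zero. The function $q(u)=\sqrt u\,\phi_j'(g+u)$ is decreasing, and
\begin{equation}
\frac{q(0)}{q(U)}=\Bigl(1+\frac U{A_j}\Bigr)\Bigl(1+\frac UD\Bigr)^{1/2}\le(1+\alpha)^{3/2}.
\end{equation}
The omitted integral is at most $2q(0)\sqrt{U_L}$. If anything is omitted, the range of integration contains $[U/4,U]$, so $\theta_j\ge q(U)\sqrt U$. The additional relative loss is at most $2^{1-L/2}(1+\alpha)^{3/2}\le\varepsilon/2$.

The resulting $\tilde\theta_j$ lies between $(1-\varepsilon)\theta_j$ and $\theta_j$, and the same holds for $k$. Define $\tilde s_e$ by Eq.~(\ref{eq:se}) with these angles, and put $\tilde v_e(r)=v_e(c)+\int_r^c\tilde s_e\,dt$. Both steps preserve the bounds. Multiplying the three series, integrating, and expanding in powers of $r$ take $O(p^2)$ operations per piece.
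\end{proof}

\subsubsection{Sweep over the probe radius}
\label{sec:sweep}

We describe the sweep in a form that also serves for spheres. Its input consists of points called \emph{anchors}, of \emph{links} between anchors, and of \emph{terms}. Each link has a level. Two anchors in $W(r)$ must lie in the same cavity exactly when links of level at least $r$ connect them. Each term is a pair $(\tilde v_e,\tilde s_e)$ attached to an anchor, with pieces defined on intervals $(r_-,r_+]$.

For disks, the anchors are the nodes. Each edge supplies a link of level $a_e$ and a term attached to its top node. Lemma~\ref{lem:graph} gives the required property. The sweep consists of the following steps.
\begin{enumerate}
\item Place each anchor in its own group. Each group stores the sums of the coefficients of the current pieces of its terms.
\item Decrease $r$ from $\sigma_{\max}$ to $\sigma_{\min}$. Keep the links, the particle radii, and the next breakpoint of each term in a heap. Links above $\sigma_{\max}$ are processed first.
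\item At a link between different groups, merge the groups and add their coefficients.
\item At a breakpoint, subtract the old piece from the sums of its group and add the new piece.
\item At $r=\sigma_i$, after all links and breakpoints at that level, evaluate particle $i$ as described below.
\end{enumerate}
By induction over the events, the group of a cavity $C$ stores polynomials $\tilde V_C$ and $\tilde S_C$ equal to the sums of its terms at the current radius. If the smaller group is always attached to the larger, the group of an anchor is found in $O(\log N)$ operations. A cavity of any size is then measured in $O(p)$ operations.

\subsubsection{Removal of the tagged disk}

The sweep describes the full configuration, whereas $F_i$ is defined without disk $i$. Let cell $i$ have $m_i$ edges. The other particles sharing these edges are its \emph{neighbors}.

Within cell $i$, the function $h_i$ is determined by the neighbors and their images alone. To see this, let site $k$ attain $h_i(\x)$ at an interior point $\x$. On the segment from $\x$ to $\x_k$, it remains nearest among the sites other than images of $i$. At $\x_k$ it is nearest among all sites. The segment therefore contains a point common to cell $k$ and an image of cell $i$. Unless this point is a vertex, $k$ is an image of a neighbor. The exceptional $\x$ lie on finitely many lines, and continuity extends the conclusion to them.

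The edges of the tessellation without $i$ are now easy to obtain. The edges of cell $i$ are \emph{removed}, and all other old edges are \emph{retained}. The \emph{new} edges are the parts inside cell $i$ of the periodic tessellation of the neighbors. They reach the border with other particles only at vertices of cell $i$, because elsewhere on that border the nearest remaining site is unique. Particle $i$ is evaluated as follows.
\begin{enumerate}
\item Tessellate the neighbors, cut the edges at the vertices of cell $i$, and keep the new edges.
\item Form a graph from the endpoints of new edges with $h_i\ge\sigma_i$ and the new edges with $a_e\ge\sigma_i$.
\item Whenever such an endpoint is a vertex of cell $i$ with $h\ge\sigma_i$, join it to a label for its current cavity, using one label per cavity.
\item Find a new kite containing $\x_i$. Let $H$ be the component of the graph containing its top node.
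\item With all functions taken at $r=\sigma_i$, calculate
\begin{equation}
\vf=\sum_{\substack{e\ \mathrm{new}\\ \mathrm{top}(e)\in H}}v_e
+\sum_{C\in H}\Biggl(V_C-\sum_{\substack{e\ \mathrm{removed}\\ \mathrm{top}(e)\in C}}v_e\Biggr),
\label{eq:main}
\end{equation}
and the same expression for $\sfi$ with $s_e$ and $S_C$.
\end{enumerate}
The kite in step 4 exists because retained kites lie in other cells. PRS uses Eqs.~(\ref{eq:se}) and (\ref{eq:ve}) for the new edges. It uses the polynomials both for the cavities and for the removed edges.

\begin{lemma}\label{lem:remove}
With the exact functions, Eq.~(\ref{eq:main}) and its counterpart for $\sfi$ are identities.
\end{lemma}

\begin{proof}
Since $h_i\ge h$, each cavity at radius $\sigma_i$ is a connected subset of $\{h_i\ge\sigma_i\}$. So is each edge used in step 2. All nodes and cavities in $H$ therefore lie in $F_i$.

Conversely, apply Lemma~\ref{lem:graph} to the configuration without $i$. Every node in $F_i$ is joined to the starting node of step 4 by edges with $a_e\ge\sigma_i$. Each run of retained edges on this path lies in one cavity and meets new edges only at vertices of cell $i$. Hence $H$ contains every endpoint of a new edge in $F_i$, and the cavity of every endpoint of a retained edge in $F_i$. Equation~(\ref{eq:main}) thus counts, once each, exactly the new and retained kites whose top nodes lie in $F_i$. By Lemma~\ref{lem:graph}, their accessible parts tile $F_i$.
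\end{proof}

\subsection{Free volume of spheres by PRS}
\label{sec:3d}

A tessellation in three dimensions can have quadratically many faces, so we work locally instead. Set $\sigma_{\max}=1$, assume that each side of the box is at least $10$, and let constants depend on $\alpha$ and $\nu$. Divide the box into $O(N)$ congruent rectangular \emph{blocks} with sides between $1$ and $2$. Owing to the hard cores, a set of bounded diameter meets $O(1)$ exclusion spheres when $r\le1$. Here, rounding to an integer and solving a polynomial equation of bounded degree also count as single operations.

We use two known facts about problems of bounded size.

(A) Let $f$ be a continuous semialgebraic function on a compact semialgebraic subset of $\mathbb R^3$, both described by $O(1)$ polynomials of bounded degree. There are $O(1)$ critical levels with the following property. If $r_-<r\le r_+$ and no critical level lies in $(r_-,r_+)$, each component of $\{f\ge r\}$ contains exactly one component of $\{f\ge r_+\}$. The critical levels, the components at a given level, a point in each, and membership in each can be computed in $O(1)$ operations. This follows from Hardt's triviality theorem and cylindrical algebraic decomposition.\cite{bpr06}

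(B) For each component of a bounded region delimited by $O(1)$ spheres and planes, the volume and the areas of the faces can be calculated in $O(1)$ operations from the divergence and Gauss--Bonnet theorems.\cite{dodd91}

\subsubsection{Polynomial representation of a patch}

Fix particle $j$. For each other site $k$ within distance $4$, write $\x_k-\x_j=D_k\n_k$ with $|\n_k|=1$, and $\delta_k=\sigma_k-\sigma_j$. For a unit vector $\om$, the point $\x_j+(\sigma_j+r)\om$ lies in $W(r)$ exactly when, for all these $k$,
\begin{equation}
\om\cdot\n_k\le c_k(r)=\frac{D_k^2-\delta_k^2}{2D_k(\sigma_j+r)}-\frac{\delta_k}{D_k}.
\label{eq:cap}
\end{equation}
We call the components of this set of directions \emph{patches}. Since $D_k>|\delta_k|$, each $c_k$ decreases with $r$. Fact (A) applies with $f(\om)$ equal to the largest $r\le1$ satisfying all the inequalities~(\ref{eq:cap}).

Let $\gamma=\n_k\cdot\n_l\ne\pm1$. On the circle $\om\cdot\n_k=c_k$, the crossings with circle $l$ have azimuths $\pm\psi_{kl}$ measured from the direction of $\n_l$, where
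\begin{equation}
\cos\psi_{kl}=\frac{c_l-\gamma c_k}{\sqrt{(1-\gamma^2)(1-c_k^2)}} .
\end{equation}
It follows that
\begin{equation}
\psi_{kl}'=-\frac{c_l'(1-c_k^2)+c_k'(c_kc_l-\gamma)}
{(1-c_k^2)\sqrt{1-\gamma^2-c_k^2-c_l^2+2\gamma c_kc_l}} .
\end{equation}
The square of this expression is a rational function of $r$ of bounded degree. Hence
\begin{equation}
\psi_{kl}'(r)=\mathrm{const}\times\prod_m(r-z_m)^{\kappa_m},
\label{eq:prod}
\end{equation}
with $O(1)$ complex numbers $z_m$ and $\sum_m|\kappa_m|=O(1)$.

Cut $(0,1]$ at the critical levels of $f$ and at the real parts of all the $z_m$. Cut it also wherever the arrangement of circles changes, that is, where a circle appears, two circles touch or coincide, or distinct crossings collide. These events are zeros of $O(1)$ nonzero rational functions of bounded degree. We obtain $O(1)$ intervals $(r_-,r_+]$, on each of which the patches form $O(1)$ nested families $P(r)$.

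Each family defines a term $e$. If $\Omega(r)$ is the solid angle of $P(r)$, put $s_e(r)=(\sigma_j+r)^2\Omega(r)$ on $(r_-,r_+]$ and $s_e=0$ elsewhere, and put $v_e(r)=\int_r^1s_e\,dt$.

\begin{lemma}\label{lem:patch}
For $0<\eta\le1/2$, the functions $s_e$ and $v_e$ can be approximated within $O(\eta)$ by piecewise polynomials whose degree and number of pieces are $O(\log(1/\eta))$. Each piece costs $O(\log^2(1/\eta))$ operations.
\end{lemma}

\begin{proof}
The area element on the unit sphere is the product of the differentials of $\om\cdot\n_k$ and of the azimuth. Therefore
\begin{equation}
\Omega'(r)=\sum_{\text{arcs of }\partial P}c_k'(r)\,\chi(r),
\label{eq:dOmega}
\end{equation}
where $k$ labels the circle carrying the arc and $\chi$ is its azimuthal extent. This extent is either $2\pi$ or of the form $\mathrm{const}\pm\psi_{kl}\pm\psi_{kl'}$. In particular, $\Omega'=O(1)$. Within distance $\eta$ of either end of the interval, a constant thus approximates $s_e$ within $O(\eta)$.

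Cover the rest by $O(\log(1/\eta))$ geometrically graded intervals $I=[r_0-w,r_0+w]$, with $r_0$ at distance at least $8w$ from both ends. Every $z_m$ is then at distance at least $8w$ from $r_0$. On the complex disk $|z-r_0|\le4w$, each $|z-z_m|$ varies by a factor of at most $3$. By Eq.~(\ref{eq:prod}), $\psi_{kl}'$ is analytic there and its modulus varies by a bounded factor.

On $I$, the angle $\psi_{kl}$ is monotone with values in $[0,\pi]$, so $|\psi_{kl}'|\le\pi/(2w)$ at some point. It follows that $\psi_{kl}'=O(1/w)$ and $\psi_{kl}=O(1)$ on the whole disk. Also $c_k'=O(1)$ there, since $\operatorname{Re}z>0$. By Eq.~(\ref{eq:dOmega}), $s_e$ extends to an analytic function of size $O(1)$ on the disk.

Cauchy's estimate now gives $|s_e^{(n)}|/n!=O((3w)^{-n})$ on $I$. Interpolation at $n$ Chebyshev points therefore has an error $O((3w)^{-n}(w/2)^n)=O(6^{-n})$, which is $O(\eta)$ for $n=O(\log(1/\eta))$. Fact (B) supplies the values at these points, and the coefficients cost $O(n^2)$ operations. Integration gives the approximation of $v_e$.
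\end{proof}

\subsubsection{Detecting cavities and removing the tagged sphere}

Anchor each patch term at $\x_j+(\sigma_j+r_+)\om$ for some $\om\in P(r_+)$. For $t\in(r_-,r_+]$ with $t\ge r$, the surface $\x_j+(\sigma_j+t)P(t)$ is connected to this anchor within $W(r)$: move along the patch to the direction $\om$ and then radially outward. Taken over all terms, these surfaces fill $\{r\le h\le1\}$, and surfaces at the same level overlap only in curves.

To cover the rest of $W(r)$, add a term for each component of the intersection of a block with $W(1)$. It has $s_e=0$, a constant $v_e$ given by (B), and any of its points as anchor. As for disks, $V_C$ and $S_C$ are then the sums of the terms anchored in $C$.

To construct the links, apply (A) to $\min(h,1)$ on every block and block face, counting $1$ as a critical level. On each face, put an anchor in every component at every critical level. For all $0<r\le1$, every component of the intersection of a face with $W(r)$ then contains an anchor. Link each two anchors of a block at the largest level at which they are connected within that block, if there is one. By (A), this level is critical or equals the clearance of one of the two anchors, so it is found in $O(1)$ operations.

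If accessible components of two blocks share a point, the blocks are joined through faces containing that point. The component of that point on each such face contains an anchor. The links therefore have the property required in Sec.~\ref{sec:sweep}. Altogether there are $O(N)$ anchors, links, and terms.

To remove sphere $i$, let $Y_i$ be the part of $\{h_i\ge\sigma_i\}$ in the closed ball of radius $2\sigma_i$ about $\x_i$. This is the private cell in the terminology of Ref.~\onlinecite{perg26}. We have
\begin{equation}
\{h_i\ge\sigma_i\}=Y_i\cup W(\sigma_i),
\end{equation}
and the two closed sets on the right meet exactly in the surfaces given by the patches of $i$ at $r=\sigma_i$. Each patch joins one component of $Y_i$ to one cavity, which is identified by its anchor. In this graph of size $O(1)$, the component containing $\x_i$ represents $F_i$.

The volume $\vf$ is the sum of the volumes of the members of that component. For $\sfi$, add their surfaces and omit the patches of $i$ on both sides. Fact (B) gives the local quantities, and the sweep gives those of the cavities.

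\section{Results and Applications}
\label{sec:3}

\subsection{Efficiency and precision of PRS}

\begin{theorem}\label{thm:2d}
For any configuration of $N\ge2$ hard disks in a periodic rectangular box and any $0<\varepsilon\le1/2$, PRS returns values satisfying
\begin{equation}
(1-\varepsilon)\vf\le\tilde v_{\mathrm f}^i\le\vf,\qquad
(1-\varepsilon)\sfi\le\tilde s_{\mathrm f}^i\le\sfi
\label{eq:bounds}
\end{equation}
for all $i$. The total number of operations is
\begin{equation}
O\!\left(N\log\frac\alpha\varepsilon\left[\log N+\log^2\frac1\varepsilon\right]\right),
\label{eq:cost}
\end{equation}
with an absolute constant.
\end{theorem}

\begin{proof}
In Eq.~(\ref{eq:main}), the polynomials of the removed edges cancel exactly against their copies in $\tilde V_C$. By Lemma~\ref{lem:remove}, what remains is a sum over the kites of $F_i$. Each summand is exact or obeys Lemma~\ref{lem:poly}. All are nonnegative, and the same applies to the surface, so Eq.~(\ref{eq:bounds}) follows.

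The tessellation costs $O(N\log N)$. The sweep has $O(NL)$ events, each costing $O(\log N+p^2)$ including the construction of the new piece. For particle $i$, tessellating the neighbors and locating the vertices of cell $i$ by a plane sweep cost $O(m_i\log N)$. Each resulting edge is tested against cell $i$ by a binary search in the angle about $\x_i$, at the same total cost. The remaining steps cost $O(m_i[\log N+p])$. Since $\sum_im_i=O(N)$, we obtain Eq.~(\ref{eq:cost}).
\end{proof}

There is also an exact variant. Each group keeps a list of its edges in place of polynomials, and Eq.~(\ref{eq:main}) is summed directly. If $F_i$ meets $n_i$ kites, this costs $O(N\log N+\sum_in_i)$, which is at most $O(N^2)$.

\begin{theorem}\label{thm:3d}
For hard spheres in a periodic rectangular box with sides at least $10\sigma_{\max}$ and any $0<\varepsilon\le1/2$, PRS returns every $\vf$ within $\varepsilon\sigma_{\max}^3$ and every $\sfi$ within $\varepsilon\sigma_{\max}^2$. It uses $O(N\log^3(N/\varepsilon))$ operations, with a constant depending only on $\alpha$ and $\nu$.
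\end{theorem}

\begin{proof}
By Sec.~\ref{sec:3d} and Lemma~\ref{lem:patch}, each output contains $O(N)$ approximate terms, each with error $O(\eta)$. Take $\eta$ to be a sufficiently small constant times $\varepsilon/N$. There are then $O(N\log(N/\varepsilon))$ events, each costing $O(\log^2(N/\varepsilon))$. Each particle needs only $O(1)$ local operations and $O(1)$ cavity evaluations.
\end{proof}

As an illustration of Eq.~(\ref{eq:main}), take equal disks on a triangular lattice with spacing $2\sigma\le\ell<2\sqrt3\sigma$. There are no cavities at $r=\sigma$, and removal of a disk creates six edges with $a_e=\ell/\sqrt3-\sigma$ and $b_e=\ell-\sigma$. We find
\begin{align}
\frac{\vf}{6}={}&\frac{\sqrt3\ell^2}{4}-\frac\ell4\sqrt{16\sigma^2-\ell^2}\nonumber\\
&-4\sigma^2\Bigl(\frac\pi3-\arccos\frac{\ell}{4\sigma}\Bigr),
\end{align}
which is the usual cell-model area and vanishes at close packing.

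\subsection{Cost of closed-form estimators}

We next show that no rearrangement of the exact formulas can avoid a quadratic cost. The idea of counting independent square roots is due to Shamos and Yuval,\cite{shamos76} who applied it to the mean distance between points. The treatment of exponentials and logarithms is standard in differential algebra.\cite{rosenlicht72}

\begin{theorem}\label{thm:lower}
Suppose that a deterministic algorithm returns all $\vf$ exactly for every hard disk configuration. Let it use arithmetic, comparisons, rounding, and calls to radicals, exponentials, logarithms, trigonometric functions, and their inverses. For each even $N\ge4$, it makes at least $N(N-2)/2$ such calls on some configuration with $\alpha<1.1$ and $\nu>0.06$.
\end{theorem}

\begin{proof}
Arrange the disks in $n=N/2$ pairs in a $10n\times10$ box. Pair $m$ has centers $(10m,0)$ and $(10m+D_m,0)$. Let all radii lie in $(1,1.1)$ and all half-gaps $g_m$ in $(0,1/2)$. The radii and the $D_m$ are independent variables on this open set.

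For any tagged disk $i$, the two exclusion circles of another pair cross, while those of different pairs are disjoint. Thus $F_i$ is the whole accessible region. Separating two crossing circles enlarges their union at a rate equal to their common chord. For a pair $m=\{j,k\}$ not containing $i$,
\begin{equation}
\frac{\partial\vf}{\partial D_m}=-\frac{4\Delta_{im}}{D_m},
\label{eq:chord}
\end{equation}
where $\Delta_{im}$ is Eq.~(\ref{eq:heron}) at $r=\sigma_i$. There are $M=N(N-2)/2$ polynomials $\Delta_{im}^2$. Each has the simple linear factor $\sigma_i+(\sigma_j+\sigma_k-D_m)/2$, which divides none of the others. Hence no product of a nonempty subset of them is a square in the field $E_0$ of complex rational functions of the variables.

Follow the algorithm step by step. At each step, shrink a ball of inputs so that all stored numbers are analytic on it and all comparisons and roundings have constant outcomes. This is possible because a nonzero real analytic function has constant sign on some smaller ball. The process ends, since otherwise the nested closed balls would contain an input on which the algorithm never stops.

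On the final ball, the computation generates a chain of function fields $E_0\subset E_1\subset\dots\subset E_T$, each closed under partial differentiation. Over the complex numbers, each call adjoins at most one radical or exponential, and at most one logarithm.

Consider one step $E\subset E(\xi)$. If $\xi$ is transcendental over $E$, the step contains no quadratic extension of $E$. Otherwise, let $X^q+\beta_{q-1}X^{q-1}+\dots+\beta_0$ be its minimal polynomial, and differentiate the equation satisfied by $\xi$.

If $\xi$ is a logarithm, the result has degree below $q$ and must vanish coefficient by coefficient. Thus $q\xi+\beta_{q-1}$ is constant and $\xi\in E$. If $\xi=e^f$, the result must be $q\,\partial f$ times the minimal polynomial. Thus $\partial\beta_0=q\beta_0\,\partial f$ for every partial derivative $\partial$, so $\xi^q/\beta_0$ is constant and $\xi$ is a radical. A radical generates a cyclic extension, because $E$ contains all roots of unity. A cyclic extension contains at most one quadratic extension of $E$.

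Let $\Gamma_t$ be the group of nonzero elements of $E_0$ that are squares in $E_t$, taken modulo squares of $E_0$. Distinct nontrivial classes of $\Gamma_{t+1}/\Gamma_t$ give distinct quadratic extensions of $E_t$ inside $E_{t+1}$. Each call therefore at most doubles the order of this group, which is initially $1$. By Eq.~(\ref{eq:chord}), $E_T$ contains all $\Delta_{im}$, so $|\Gamma_T|\ge2^M$. At least $M$ calls were made.
\end{proof}

The exact variant of PRS is therefore optimal in the worst case among closed-form estimators. Table~\ref{tab} summarizes the comparison.

\begin{table}[t]
\caption{Worst-case cost of all free volumes of $N$ disks with distinct radii, at fixed $\alpha$ and $\varepsilon$.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lll}
Method & Scope & Cost\\ \hline
NELF-A & One boundary curve & ---\\
Any closed form & All configurations & $\Omega(N^2)$\\
PRS, exact variant & All configurations & $O(N^2)$\\
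PRS & All configurations & $O(N\log N)$
\end{tabular}
\end{ruledtabular}
\end{table}

\subsection{Pressure estimators}

For disks with positive free volumes, the local pressure used in Ref.~\onlinecite{mugita24} on the basis of the Corti--Bowles formula\cite{corti99} is
\begin{equation}
p_i^\ast=\frac{4\nu}{\pi}\left(1+\frac{\sigma_i\sfi}{2\vf}\right).
\end{equation}
Equation~(\ref{eq:bounds}) implies
\begin{equation}
(1-\varepsilon)p_i^\ast\le\tilde p_i^\ast\le\frac{p_i^\ast}{1-\varepsilon},
\end{equation}
and the same bounds hold for any average over particles and snapshots. The guarantee is uniform from the dilute gas to the approach to jamming, where $\vf$ tends to zero. It controls the geometric error, and the statistical error of sampling is a separate matter.

The take-out estimator of Schindler and Maggs\cite{schindler15} uses the whole set $\{h_i\ge\sigma_i\}$ in place of $F_i$. To obtain it, keep one additional sum over all terms during the sweep, subtract all removed edges, and add all new edges. The proof of Theorem~\ref{thm:2d} gives the same precision and cost.

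\section{Concluding Remarks}
\label{sec:4}

We have shown that all free volumes of a polydisperse hard disk configuration can be obtained in nearly linear time, at any packing fraction and with guaranteed relative precision. Holes and percolating cavities need no special treatment. The same sweep applies to spheres with an absolute error bound. For disks, exact closed-form evaluation is necessarily quadratic in the worst case.

The method has not been implemented, and we report no timings. Its advantage in cost concerns large systems with many different radii and extended cavities. We claim no gain over NELF-A when every particle is tightly caged, or over radical plane methods when there are only a few species. The constants are appreciable: for $\alpha=2$ and $\varepsilon=10^{-6}$, our bounds prescribe $p=26$ and $L=49$, and the general algebraic procedures used for spheres are much more expensive. Subtraction of polynomial coefficients also causes cancellation, so a floating-point code would need extended precision and a rounding analysis. These practical questions, together with hard walls and dimensions above three, remain open.

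\end{document}
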